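# Decomposition and Capacity of MIMO Optical Intensity Channels of Arbitrary Rank With Per-Antenna Intensity Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optical intensity channel with $n$ transmitters, a channel matrix $H$ of rank $r$, and a peak- and an average-intensity constraint on each transmitter. The laws of the noiseless received signal that these constraints allow were known for $r=1$ and $r\ge n-1$. We characterize them for every $H$, with either prescribed or bounded averages. The characterization is an explicit finite list of moment inequalities, and we prove that it is the shortest possible for every channel. We also show that each allowed law is produced by a continuous precoder in which, at any time, all but at most $r$ transmitters sit at zero, at the peak, or at one fixed intermediate level. Only $n-r$ transmitters need an intermediate level, which is optimal. As a consequence, we determine the high-SNR capacity for every rank.

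## 1. Introduction

In optical wireless links with intensity modulation and direct detection, each transmitter emits a nonnegative signal of limited peak. Dimming and color control prescribe the average intensity of each transmitter, and separate amplifiers bound it. With additive Gaussian noise, these two situations give the equal-cost and the bounded-cost optical intensity channel (EC-OIC and BC-OIC).

The high-SNR capacity is known for a single antenna [3] and for MIMO channels with a constraint on the *total* average intensity [4], [5]. For prescribed per-antenna averages, the low-SNR slope was found in [6]. At other SNRs one must first decide which random vectors $S$ can be written as $HX$ with an admissible input $X$.

Chen, Li, Zhang, Zhang and Zhou [1] solved this decomposition problem in rank one. Their Theorem 1 shows that decomposability is equivalent to $n-1$ stop-loss inequalities, to domination by one extremal law in the convex order, and to the existence of a comonotonic decomposition. Chen et al. [2] then obtained an equivalent capacity expression and the high-SNR capacity in rank $n-1$, and noted that the method of [1] does not extend directly to vector channels. In rank $n$ the input is determined by $S$. To our knowledge, the ranks $2\le r\le n-2$ have remained open.

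This paper treats all ranks. Its results are the following.

1. *Decomposition results:* We give necessary and sufficient moment conditions for both channels; see Theorems 1 and 2. In rank one they are those of [1].
2. *Optimality:* For every matrix and all averages, no description by fewer moment inequalities exists; see Theorem 3. For fixed $r\ge2$, the number needed can be $n^{rn}e^{O(n)}$; see Proposition 2.
3. *Signaling:* Every decomposable law has a three-level precoder. This strengthens the greedy decomposition of [1] even in rank one. For finite constellations the precoder can be computed in polynomial time; see Proposition 5.
4. *Capacity:* We give bounds that match at high SNR for every rank; see Theorems 4–6.

Several tools are classical. Lemma 1 is a version of the integral of a set-valued map [7] and of the fiber polytope of Billera and Sturmfels [8]. Our rigid prices are the rays of a discriminantal arrangement [9]. Minimum-cost signaling and the associated tiling of the signal set were used in [4], with equal prices on all antennas. Comonotonic decompositions of a scalar go back to Landsberger and Meilijson [10]. The main new steps are the criterion that selects the necessary inequalities and the construction of the precoder.

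Sec. 2 states the problem and Sec. 3 collects preliminaries. Secs. 4 and 5 present the decomposition and capacity results. The decomposition theorems are proved in Sec. 6, signaling is discussed in Sec. 7, and Sec. 8 concludes.

*Notation.* We write $[n]=\{1,\dots,n\}$ and $(t)_+=\max\{t,0\}$. The coordinate vectors are $e_k$, the all-one vector is $\mathbf 1$, and $\preceq$ is the coordinatewise order. Differential entropy is denoted by $\mathsf h(\cdot)$, and logarithms are natural.

## 2. Channel Model, Problem Formulation, and Outline

### 2.1 Channel Model

The channel is
$$Y=HX+Z,\qquad Z\sim\mathcal N(0,\sigma^2I_r), \tag{1}$$
where $Z$ is independent of $X$, and $H\in\mathbb R^{r\times n}$ has rank $r$ and nonzero columns $h_1,\dots,h_n$. Any number of receive antennas reduces to this form by projecting the output onto the column space. We assume $1\le r<n$ and allow entries of either sign. A *basis* is a set $B\subseteq[n]$ of $r$ indices with $\det H_B\ne0$.

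An input is *feasible* if
$$X\in[0,1]^n,\quad \mathbb E[X]=\alpha \qquad\text{(EC-OIC)}, \tag{2}$$
$$X\in[0,1]^n,\quad \mathbb E[X]\preceq\alpha \qquad\text{(BC-OIC)}. \tag{3}$$
Transmitters that are forced to be constant can be removed. We therefore take $\alpha\in(0,1)^n$ in (2) and $\alpha\in(0,1]^n$ in (3).

### 2.2 Problem Formulation

A random vector $S$ is *decomposable*, for the channel under discussion, if it has the law of $HX$ for some feasible $X$. The capacity is
$$\mathsf C(H,\alpha,\sigma)=\sup_{S\text{ decomposable}} I(S;S+Z). \tag{4}$$
We want to describe the decomposable laws and to recover a feasible input from $S$. Statements that name neither channel apply to both.

### 2.3 Outline of Approach

- *Stage 1:* Each assignment of prices to the transmitters gives one necessary moment inequality. Finitely many "rigid" prices imply all the others.
- *Stage 2:* A rigid price is needed exactly when $\alpha$ is interior to a polyhedron attached to it.
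- *Stage 3:* We cut the ranges of $n-r$ transmitters in two, so that the desired mean becomes a vertex of the set of attainable means. A vertex is attained by minimum-cost signaling.
- *Stage 4:* We maximize the entropy of $S$ by a convex minimization over prices.

## 3. Preliminaries

### 3.1 Fibers and Cost Functions

Let $\mathcal R=H[0,1]^n$. For $s\in\mathcal R$, the *fiber* is $\mathcal F(s)=\{x\in[0,1]^n:Hx=s\}$. For a *price* $\lambda\in\mathbb R^n$, put
$$c_\lambda(s)=\min_{x\in\mathcal F(s)}\lambda^{\mathsf T}x,\qquad g_\lambda(s)=c_\lambda(s)-\lambda^{\mathsf T}\alpha. \tag{5}$$
A point $x$ of the cube is *$\lambda$-optimal* if $\lambda^{\mathsf T}x=c_\lambda(Hx)$.

A *circuit* is a nonzero vector of $\ker H$ with inclusion-minimal support. Up to scaling there are finitely many circuits. A price is *generic* if it is orthogonal to none of them. We use four standard facts.

**(P1)** The function $c_\lambda(s)$ is convex in $s$. In $\lambda$ it is positively homogeneous and superadditive. Also $c_{\lambda+H^{\mathsf T}u}(s)=c_\lambda(s)+u^{\mathsf T}s$.

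**(P2)** (Linear programming duality [11].) A point $x$ of the cube is $\lambda$-optimal if and only if there is $u\in\mathbb R^r$ such that $x_k=1$ whenever $h_k^{\mathsf T}u>\lambda_k$, and $x_k=0$ whenever $h_k^{\mathsf T}u<\lambda_k$.

**(P3)** (Hoffman [12].) For a fixed matrix $A$, a nonempty polytope $\{y:Ay\preceq b\}$ is a Lipschitz function of $b$ in the Hausdorff metric. Hence the minimum of a fixed linear objective is Lipschitz in $b$. Adding this minimum as a constraint and repeating shows that optimal faces and lexicographic minimizers are Lipschitz in $b$ too.

**(P4)** (Rockafellar [13].) Every $y\in\ker H$ is a sum of circuits $z$ such that $z_ky_k>0$ whenever $z_k\neq0$.

Let $x,x'\in\mathcal F(s)$ with $x$ $\lambda$-optimal, and apply (P4) to $x'-x$. Each circuit $z$ in the sum has $x+z\in\mathcal F(s)$, and hence $\lambda^{\mathsf T}z\ge0$. In particular, a generic price has exactly one optimal point in each fiber.

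### 3.2 Rigid and Essential Prices

Let $\mathcal K=\mathbb R^n$ for the EC-OIC and $\mathcal K=[0,\infty)^n$ for the BC-OIC.

**Definition 1.** A unit vector $\lambda$ is *rigid*

- for the EC-OIC, if it lies in $\ker H$ and is orthogonal to $n-r-1$ linearly independent circuits;
- for the BC-OIC, if it is nonnegative and is orthogonal to $n-1$ linearly independent vectors, each a circuit or a coordinate vector.

There are finitely many rigid prices, and they depend only on $H$.

**Definition 2.** For the EC-OIC, the *contact polyhedron* of $\lambda\in\mathcal K$ is
$$\mathcal T(\lambda)=\operatorname{conv}\{v\in\{0,1\}^n: v\text{ is }\lambda\text{-optimal}\}. \tag{6}$$
For the BC-OIC it is the Minkowski sum of (6) and $\operatorname{cone}\{e_k:\lambda_k=0\}$. A rigid price is *essential* if $\alpha\in\operatorname{int}\mathcal T(\lambda)$. The set of essential prices is denoted by $\Lambda$, or by $\Lambda_{\rm E}$ and $\Lambda_{\rm B}$ when the channel matters.

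The binary vectors in (6) are given explicitly by (P2). In particular, $\mathcal T(\lambda)$ is nonempty.

### 3.3 Three-Level Precoders

**Definition 3.** A *three-level precoder* with basis $B$ is a map
$$\varphi(s)=\operatorname*{arg\,min}_{x\in\mathcal F(s)}\Big\{p^{\mathsf T}x+\sum_{k\notin B}q_k(x_k-\theta_k)_+\Big\}, \tag{7}$$
where $p\in\mathbb R^n$, $q_k\ge0$, $\theta_k\in[0,1]$, and the minimizer is unique for every $s\in\mathcal R$. The *levels* of transmitter $k$ are $\{0,1\}$ if $k\in B$, and $\{0,\theta_k,1\}$ otherwise.

**Proposition 1.** A three-level precoder has the following properties.

1. It is Lipschitz on $\mathcal R$.
2. For each $s$, the transmitters that are not at a level have linearly independent columns. There are thus at most $r$ of them.
3. For all $s,s'$ there is $u$ with $(h_k^{\mathsf T}u)(\varphi_k(s)-\varphi_k(s'))>0$ whenever $\varphi_k(s)\ne\varphi_k(s')$.

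*Proof.* Problem (7) can be written as a linear program with $s$ on the right-hand side, so item 1 follows from (P3).

If item 2 failed, some nonzero $z\in\ker H$ would be supported on those transmitters. The objective would then be affine on a short segment $\varphi(s)\pm\varepsilon z$ in the fiber, contradicting uniqueness.

If item 3 failed, Gordan's alternative would give a nonzero $z\in\ker H$ with $z_k(\varphi_k(s)-\varphi_k(s'))>0$ on its support. Replace $\varphi(s)$ and $\varphi(s')$ by $\varphi(s)-\varepsilon z$ and $\varphi(s')+\varepsilon z$. Each pair of coordinates moves inward and keeps its sum. By convexity the sum of the two objectives does not increase, again contradicting uniqueness. ∎

For $r=1$ and positive gains, item 3 is exactly comonotonicity.

## 4. Decomposability Criteria and Equivalent Capacity Expressions

### 4.1 Decomposition Results

**Theorem 1 (EC-OIC).** Let $S$ be supported in $\mathcal R$, with $\mathbb E[S]=H\alpha$. The following are equivalent.

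1. $S$ is decomposable.
2. For every $\lambda\in\Lambda_{\rm E}$,
$$\mathbb E[c_\lambda(S)]\le\lambda^{\mathsf T}\alpha. \tag{8}$$
3. For every basis $B$, there is a three-level precoder $\varphi$ with basis $B$ such that $\mathbb E[\varphi(S)]=\alpha$.

**Theorem 2 (BC-OIC).** Let $S$ be supported in $\mathcal R$. The following are equivalent.

1. $S$ is decomposable.
2. Inequality (8) holds for every $\lambda\in\Lambda_{\rm B}$.
3. For every basis $B$, there is a three-level precoder $\varphi$ with basis $B$ such that $\mathbb E[\varphi(S)]\preceq\alpha$.

*Proof.* See Secs. 6.1–6.3. ∎

The lists cannot be shortened, even by using other test functions.

**Theorem 3 (Minimality).** Let $f_1,\dots,f_N$ be real functions on $\mathcal R$. Consider the finitely supported laws on $\mathcal R$, restricted to mean $H\alpha$ for the EC-OIC. Suppose that such a law is decomposable exactly when $\mathbb E[f_i(S)]\le0$ for all $i$. Then $N\ge|\Lambda|$.

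*Proof.* See Sec. 6.4. ∎

**Remark 1.** The number $n-r$ of intermediate levels in Theorem 1 is also optimal for every $H$ and $\alpha$. The constant $S=H\alpha$ forces $\varphi(H\alpha)=\alpha\in(0,1)^n$. If at most $r$ transmitters are off their levels, then at least $n-r$ have a level in $(0,1)$.

**Example 1 (Rank one).** Let $r=1$ and $h_k>0$. The circuits are the multiples of $e_i/h_i-e_j/h_j$, $i\ne j$. For a rigid price of the EC-OIC, the ratios $\lambda_k/h_k$ take exactly two values. After scaling and adding a multiple of $H^{\mathsf T}$, we have $\lambda_k=0$ on a nonempty proper set $J$ and $\lambda_k=h_k$ elsewhere. Then
$$c_\lambda(s)=\Big(s-\sum_{k\in J}h_k\Big)_+ .$$
A binary vector is optimal if and only if it vanishes off $J$ or equals one on $J$. Hence
$$\mathcal T(\lambda)=\{x\in[0,1]^n:x_i\ge x_j\text{ for all }i\in J,\ j\notin J\}.$$
The price is therefore essential exactly when $\min_{i\in J}\alpha_i>\max_{j\notin J}\alpha_j$. For $\alpha_1>\dots>\alpha_n$ this leaves $J=[1],\dots,[n-1]$, which are the inequalities of [1, Theorem 1]. For equal averages it leaves none.

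**Example 2 (Ranks $n-1$ and $n-2$).** For $r=n-1$, the case of [2], the EC-OIC has just two rigid prices. Now let $r=n-2$, with all $r\times r$ minors nonzero. Each circuit omits one index, so the rigid prices are the normalized projections of $\pm e_k$ onto $\ker H$. A law on $\mathcal R$ with mean $H\alpha$ is thus decomposable if and only if
$$\mathbb E\Big[\min_{x\in\mathcal F(S)}x_k\Big]\le\alpha_k\le\mathbb E\Big[\max_{x\in\mathcal F(S)}x_k\Big],\qquad k\in[n].$$

Two features of [1, Theorem 1], the short list and the extremal law, do not extend beyond rank one.

**Proposition 2.** Consider the EC-OIC with $r\ge2$ and $\alpha=a\mathbf 1$. If $H$ has positive entries and pairwise nonparallel columns, then every rigid price is essential. For fixed $r$ and almost every such $H$, the least number of moment inequalities is $|\Lambda_{\rm E}|=n^{rn}e^{O(n)}$. The matching upper bound holds for all $H$ and $\alpha$.

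**Proposition 3.** For the EC-OIC with $r\ge2$, the decomposable laws have no greatest element in the convex order.

*Proof.* See Appendix B for both propositions. ∎

### 4.2 Equivalent Capacity Expressions

**Corollary 1.** The capacity is the supremum of $I(S;S+Z)$ over the laws on $\mathcal R$ that satisfy (8) for all $\lambda\in\Lambda$ and, for the EC-OIC, have mean $H\alpha$.

*Proof.* Combine (4) with Theorems 1 and 2. ∎

## 5. Capacity Bounds and High-SNR Asymptotics

Although $\Lambda$ can be large, the entropy maximization needs only $n$ variables. Define
$$\Gamma(\lambda)=\log\int_{\mathcal R}e^{-g_\lambda(s)}\,\mathrm ds,\qquad \gamma=\min_{\lambda\in\mathcal K}\Gamma(\lambda). \tag{9}$$
For a basis $B$, let $u_B$ solve $h_k^{\mathsf T}u_B=\lambda_k$ for $k\in B$, and let $A_B=\{k:h_k^{\mathsf T}u_B>\lambda_k\}$.

**Proposition 4.** The function $\Gamma$ is convex and has a minimizer $\lambda^*$ on $\mathcal K$. The largest differential entropy of a decomposable law is $\gamma$. It is attained by the density $\exp(-\gamma-g_{\lambda^*})$ on $\mathcal R$. For generic $\lambda$,
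$$\Gamma(\lambda)=\lambda^{\mathsf T}\alpha+\log\sum_{B}|\det H_B|\prod_{k\in A_B}e^{-\lambda_k}\prod_{k\in B}\frac{1-e^{-\lambda_k}}{\lambda_k}. \tag{10}$$
The sum is over all bases, and the fraction is $1$ at $\lambda_k=0$. The other values of $\Gamma$ follow by continuity.

### 5.1 Lower and Upper Bounds

**Theorem 4 (Lower bound).** For all $\sigma>0$,
$$\mathsf C(H,\alpha,\sigma)\ge\frac r2\log\Big(1+\frac{e^{2\gamma/r}}{2\pi e\sigma^2}\Big).$$

Let $L$ be a Lipschitz constant of $g_{\lambda^*}$ on $\mathcal R$, and let $b=-\min_{\mathcal R}g_{\lambda^*}$. Put $V_0=1$ and $V_j=\sum_{|J|=j}\det(H_J^{\mathsf T}H_J)^{1/2}$.

**Theorem 5 (Upper bound).** For all $\sigma>0$,
$$\mathsf C(H,\alpha,\sigma)\le\frac r2\log\frac1{2\pi e\sigma^2}+\log\Big(e^\gamma+e^{b+r/2}\sum_{j=0}^{r-1}V_j(2\pi\sigma^2)^{(r-j)/2}\Big)+L\sigma\sqrt r .$$

*Proof.* Proposition 4 and Theorems 4 and 5 are proved in Appendix A. ∎

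### 5.2 Asymptotic Capacity

**Theorem 6.** For both channels and every $H$ and $\alpha$, as $\sigma\downarrow0$,
$$\mathsf C(H,\alpha,\sigma)=\frac r2\log\frac1{2\pi e\sigma^2}+\gamma+O(\sigma).$$

*Proof.* Expand the bounds of Theorems 4 and 5. ∎

## 6. Proofs of the Decomposition Results

### 6.1 Attainable Means

For $S$ supported in $\mathcal R$, let $\mathcal M$ be the set of means of the random vectors $X\in[0,1]^n$ such that $HX$ has the law of $S$.

**Lemma 1.**

1. For every $\lambda$ we have $\min_{a\in\mathcal M}\lambda^{\mathsf T}a=\mathbb E[c_\lambda(S)]$. Moreover,
$$\mathcal M=\{a:Ha=\mathbb E[S],\ \mu^{\mathsf T}a\ge\mathbb E[c_\mu(S)]\text{ for all }\mu\text{ rigid for the EC-OIC}\}. \tag{11}$$
This remains true if the cube is replaced throughout by a box $\prod_k[0,w_k]$ with $w_k\ge0$.
2. $S$ is decomposable if and only if $\mathbb E[g_\lambda(S)]\le0$ for all $\lambda\in\mathcal K$. It suffices to check the rigid $\lambda$, together with $\mathbb E[S]=H\alpha$ for the EC-OIC.

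*Proof.* The laws of $X$ that produce $S$ form a convex, weakly compact set, so $\mathcal M$ is convex and compact. Always $\lambda^{\mathsf T}X\ge c_\lambda(HX)$. Equality holds if $X$ is the lexicographically smallest $\lambda$-optimal point of $\mathcal F(S)$, which is a continuous function of $S$ by (P3). This proves the formula for the minimum.

Decomposability means $\alpha\in\mathcal M$ for the EC-OIC, and $\alpha\in\mathcal M+[0,\infty)^n$ for the BC-OIC. Separation therefore gives the first assertion of item 2.

Fix $\lambda\in\mathcal K$. Consider the cone of those $\mu$ for which $\mu^{\mathsf T}z\ge0$ for every circuit $z$ with $\lambda^{\mathsf T}z\ge0$. Intersect it with $\ker H$ for the EC-OIC, and with $\mathcal K$ for the BC-OIC. The resulting polyhedral cone is pointed; for the EC-OIC this holds because the circuits span $\ker H$. By Definition 1, its extreme rays are spanned by rigid prices.

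The cone contains the projection of $\lambda$ onto $\ker H$ in the first case, and $\lambda$ itself in the second. Thus
$$\lambda=H^{\mathsf T}u+\sum_it_i\mu_i,$$
where $t_i\ge0$, the $\mu_i$ are rigid prices in the cone, and $u=0$ for the BC-OIC. By the observation after (P4), a $\lambda$-optimal point is $\mu_i$-optimal for each $i$. Hence
$$c_\lambda(s)=u^{\mathsf T}s+\sum_it_ic_{\mu_i}(s).$$
The inequality for $\lambda$ therefore follows from those for the $\mu_i$ and, in the EC case, the mean condition. This proves (11) and the rest of item 2. The side lengths of the cube played no role in the proof of item 1. ∎

### 6.2 The Moment Conditions in Theorems 1 and 2

The contact polyhedron detects whether one inequality is pointwise dominated by another.

**Lemma 2.** Let $\lambda\in\mathcal K$.

1. Suppose $\alpha\in\operatorname{int}\mathcal T(\lambda)$. If $\mu\in\mathcal K$ and $g_\mu\ge g_\lambda$ on $H\{0,1\}^n$, then $\mu=\lambda$.
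2. Suppose $\alpha\notin\operatorname{int}\mathcal T(\lambda)$. Then some $\mu\in\mathcal K$ satisfies $g_\mu\ge g_\lambda$ on $\mathcal R$ and $g_\mu\not\equiv g_\lambda$.

*Proof.* For item 1, put $\delta=\mu-\lambda$. Every $\lambda$-optimal binary vector $v$ satisfies
$$\mu^{\mathsf T}(v-\alpha)\ge g_\mu(Hv)\ge g_\lambda(Hv)=\lambda^{\mathsf T}(v-\alpha).$$
For the BC-OIC, also $\delta_k\ge0$ whenever $\lambda_k=0$. Therefore
$$\delta^{\mathsf T}(x-\alpha)\ge0\quad\text{for all }x\in\mathcal T(\lambda). \tag{12}$$
Since $\alpha$ is an interior point, $\delta=0$.

For item 2, separation gives some $\delta\ne0$ satisfying (12). For the BC-OIC this forces $\delta_k\ge0$ whenever $\lambda_k=0$. So $\mu=\lambda+\varepsilon\delta$ lies in $\mathcal K$ for small $\varepsilon>0$. We claim that, for small $\varepsilon$,
$$g_\lambda(Hx)\le\mu^{\mathsf T}(x-\alpha)\quad\text{for all }x\in[0,1]^n. \tag{13}$$
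At a $\lambda$-optimal binary vector this follows from (12). At any other binary vector it is strict when $\varepsilon=0$, so it persists for small $\varepsilon$. The left side is convex and the right side is affine, so (13) extends to the cube. Minimizing (13) over each fiber gives $g_\lambda\le g_\mu$.

It remains to exclude $g_\mu\equiv g_\lambda$. We have
$$\max_{s\in\mathcal R}\{u^{\mathsf T}s-g_\mu(s)\}=\mu^{\mathsf T}\alpha+\sum_k(h_k^{\mathsf T}u-\mu_k)_+ .$$
This function of $u$ fails to be differentiable exactly on the hyperplanes $h_k^{\mathsf T}u=\mu_k$. Choose $k$ with $\delta_k\ne0$. For all sufficiently small $\varepsilon>0$, the $k$-th hyperplane differs from every hyperplane belonging to $\lambda$. Hence $g_\mu\not\equiv g_\lambda$. ∎

*Proof of $1\Leftrightarrow2$ in Theorems 1 and 2.* Lemma 1 gives $1\Rightarrow2$. Conversely, suppose that the law $P$ of $S$ is not decomposable. We find an essential inequality that it violates.

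Choose a feasible input whose support is the whole cube, for example one with independent truncated exponential coordinates. Its image law $P_0$ has support $\mathcal R$. Put $P_t=(1-t)P_0+tP$. For the EC-OIC, each $P_t$ has mean $H\alpha$.

The finitely many rigid inequalities are affine in $t$. By Lemma 1, all hold at $t=0$ and at least one fails at $t=1$. Let $\tau<1$ be the largest $t\in[0,1]$ at which all hold. Then $P_\tau$ is decomposable and has support $\mathcal R$, and some rigid $\lambda$ satisfies
$$\mathbb E_{P_\tau}[g_\lambda]=0<\mathbb E_P[g_\lambda].$$
Suppose $\lambda$ is not essential. Lemma 2 gives $\mu\in\mathcal K$ such that $g_\mu-g_\lambda$ is nonnegative and not identically zero. This difference is continuous, so $\mathbb E_{P_\tau}[g_\mu]>0$, contradicting Lemma 1. Thus $\lambda$ is essential, and $P$ violates (8). ∎

### 6.3 Construction of the Precoder

The implication $3\Rightarrow1$ is immediate. For $1\Rightarrow3$ in both theorems, fix a basis $B$ and any $\beta\in\mathcal M$. We construct a three-level precoder with $\mathbb E[\varphi(S)]=\beta$. Put $d=n-r$ and relabel so that $B=\{d+1,\dots,n\}$.

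To *split* transmitter $k$ at $\theta$ is to replace it by two *segments*, both with column $h_k$, with ranges $[0,\theta]$ and $[0,1-\theta]$. To *merge* them is to add their coordinates. Splitting leaves $\mathcal R$ unchanged. Merging maps the new set of attainable means onto the old one, because $x_k=\theta x_k+(1-\theta)x_k$.

We split transmitters $1,\dots,d$ in turn. Let $\mathcal M_k$ be the polytope of attainable means after $k$ splits. We maintain a face $\mathcal G_k$ of $\mathcal M_k$ with two properties:

- **(a)** $\mathcal G_k$ contains a point that becomes $\beta$ when all segments are merged.
- **(b)** A point of $\mathcal G_k$ is determined by its coordinates for transmitters $k+1,\dots,d$.

For $k=0$, take $\mathcal G_0=\mathcal M$. Property (b) holds because $Ha=\mathbb E[S]$ on $\mathcal M$ and $H_B$ is invertible. Now let $1\le k\le d$, and suppose $\mathcal G_{k-1}$ is given.

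*Step 1: a family of polytopes.* By (a), the compact interval
$$\mathcal I=\{a_k:\ a\in\mathcal G_{k-1},\ a_j=\beta_j\text{ for }k<j\le d\}$$
contains $\beta_k$. Split transmitter $k$ at $\theta\in[0,1]$. Write $\mathcal M(\theta)$ for the new polytope of means, and $a',a''$ for the coordinates of the two segments.

The points of $\mathcal M(\theta)$ that merge into $\mathcal G_{k-1}$ form a face $\mathcal G(\theta)$. It is cut out by a linear equation that does not depend on $\theta$. Let
$$\Pi(\theta)=\{a\in\mathcal G(\theta):a_j=\beta_j\text{ for }k<j\le d\}.$$
Since merging is onto, the values of $a'+a''$ on $\Pi(\theta)$ fill exactly $\mathcal I$. By (b), a point of $\Pi(\theta)$ is determined by $(a',a'')$.

*Step 2: choice of the level.* Over $\Pi(\theta)$, first minimize $a''$ and then maximize $a'$. This selects a single vertex $a(\theta)$ of $\Pi(\theta)$.

By (11) for the split matrix, $\Pi(\theta)$ is defined by a linear system whose coefficient matrix does not depend on $\theta$. Its right-hand side is continuous in $\theta$, because by (P3) each cost $c_\mu(s)$ is Lipschitz in $\theta$, uniformly in $s$. A second use of (P3) shows that $a(\theta)$ is continuous.

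Put $\psi(\theta)=a'(\theta)+a''(\theta)$. When $\theta=0$, the coordinate $a'$ vanishes identically, so $\psi(0)=\min\mathcal I$. When $\theta=1$, the coordinate $a''$ vanishes identically, so $\psi(1)=\max\mathcal I$. Hence there is $\theta_k$ with
$$\psi(\theta_k)=\beta_k. \tag{14}$$

*Step 3: the next face.* Put $\mathcal M_k=\mathcal M(\theta_k)$. Let $\mathcal G_k$ be the face of $\mathcal M_k$ that has $a(\theta_k)$ in its relative interior. Then $\mathcal G_k\subseteq\mathcal G(\theta_k)$.

Merging transmitter $k$ takes $a(\theta_k)$ to a point of $\mathcal G_{k-1}$ with coordinates $\beta_k,\dots,\beta_d$. By (b) for $\mathcal G_{k-1}$, this is the point in (a). So (a) holds for $\mathcal G_k$.

Suppose two distinct points of $\mathcal G_k$ agree on transmitters $k+1,\dots,d$, and let $z$ be their difference. For small $\varepsilon$, both points $a(\theta_k)\pm\varepsilon z$ lie in $\mathcal G_k$, and hence in $\Pi(\theta_k)$. This is impossible at a vertex. So (b) holds as well.

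*Step 4: the prices.* For $k=d$, property (b) says that $\mathcal G_d$ is a single vertex $a^*$ of $\mathcal M_d$. The prices minimized over $\mathcal M_d$ only at $a^*$ form a nonempty open set. Choose one, $\tilde p$, that is generic for the split matrix.

Each fiber of the split system then has a unique $\tilde p$-optimal point $y(s)$. By Lemma 1, $\mathbb E[y(S)]$ minimizes $\tilde p$ over $\mathcal M_d$, so it equals $a^*$. Let $\varphi(s)$ be obtained by merging $y(s)$. Then $\mathbb E[\varphi(S)]=\beta$.

The cheapest way to obtain $x_k$ from two segments is to fill the cheaper one first. The resulting cost is $p_kx_k+q_k(x_k-\theta_k)_+$ with $q_k\ge0$, after replacing $\theta_k$ by $1-\theta_k$ if the second segment is cheaper. Every minimizer of (7) lifts in this way to a $\tilde p$-optimal point. Hence $\varphi(s)$ is the unique minimizer of (7). This completes the proofs of Theorems 1 and 2. ∎

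### 6.4 Proof of Theorem 3

Throughout this proof, laws for the EC-OIC are required to have mean $H\alpha$.

*Step 1: no essential inequality follows from the others.* Fix $\lambda\in\Lambda$ and let $\mathcal R_0=H\{0,\frac12,1\}^n$. We claim that some law $P_\lambda$ on $\mathcal R_0$ violates (8) for $\lambda$ and satisfies it for every other essential price.

If not, Farkas' lemma gives numbers $t_\mu\ge0$ and a vector $u$, with $u=0$ for the BC-OIC, such that
$$g_\lambda(s)\le u^{\mathsf T}(s-H\alpha)+\sum_{\mu\in\Lambda\setminus\{\lambda\}}t_\mu g_\mu(s)\le g_\nu(s),\qquad s\in\mathcal R_0. \tag{15}$$
Here $\nu=H^{\mathsf T}u+\sum t_\mu\mu$, and the second inequality is (P1). Lemma 2 gives $\nu=\lambda$, so equality holds throughout (15). For the EC-OIC the rigid prices lie in $\ker H$, which forces $u=0$ there too. Thus
$$\lambda=\sum t_\mu\mu,\qquad c_\lambda=\sum t_\mu c_\mu\ \text{ on }\mathcal R_0. \tag{16}$$

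Take $\mu$ with $t_\mu>0$. Let $z$ be any circuit orthogonal to $\lambda$, and let $C$ be its support. Since $z$ spans the kernel of $H_C$, some $u'$ satisfies $h_k^{\mathsf T}u'=\lambda_k$ for all $k\in C$. Put $x_k=\frac12$ on $C$. Off $C$, put $x_k=1$ if $h_k^{\mathsf T}u'>\lambda_k$, and $x_k=0$ otherwise.

By (P2), $x$ is $\lambda$-optimal. By (16), it is then also $\mu$-optimal. Both points $x\pm\varepsilon z$ lie in its fiber, so $\mu^{\mathsf T}z=0$. For the BC-OIC, (16) also gives $\mu_k=0$ whenever $\lambda_k=0$.

Since $\lambda$ is rigid, it follows that $\mu=\pm\lambda$. As $\mu\ne\lambda$, every such $\mu$ equals $-\lambda$. This contradicts (16) and proves the claim.

*Step 2: one test function for each essential price.* Let $P_\circ$ be the point mass at $H\alpha$ for the EC-OIC, and at $0$ for the BC-OIC. It satisfies every rigid inequality strictly. In the first case this is because $\alpha-\varepsilon\mu\in\mathcal F(H\alpha)$, and in the second because $\mu^{\mathsf T}\alpha>0$.

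Move from $P_\circ$ towards $P_\lambda$ until the inequality for $\lambda$ becomes tight. All other essential inequalities are still strict there. Moving slightly further gives, for a sufficiently small common $\eta>0$, finitely supported laws $Q_\lambda$ with
$$\mathbb E_{Q_\lambda}[g_\lambda]=\eta,\qquad \mathbb E_{Q_\lambda}[g_\mu]\le-\eta\quad(\mu\in\Lambda\setminus\{\lambda\}).$$
By Theorems 1 and 2, no $Q_\lambda$ is decomposable, but the average of any two of them is. So each $Q_\lambda$ violates some inequality $\mathbb E[f_i]\le0$, and no two violate the same one. Hence $N\ge|\Lambda|$. ∎

## 7. Signaling for the Two Channels

The construction of Sec. 6.3 gives the following procedure.

**Algorithm 1 (Three-level decomposition).**

1. Set $\beta=\alpha$ for the EC-OIC. For the BC-OIC, choose $\beta\in\mathcal M$ with $\beta\preceq\alpha$.
2. For $k=1,\dots,n-r$, solve the scalar equation (14) and update the face $\mathcal G_k$.
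3. Choose the prices as in Step 4 of Sec. 6.3.
4. To send $s$, transmit the solution of (7).

For a finite constellation, the list $\Lambda$ never has to be generated.

**Proposition 5.** Let $H$, $\alpha$ and a finitely supported law of $S$ be given by rational numbers. In time polynomial in the input length, one can decide whether $S$ is decomposable and, if so, compute a three-level precoder with any given basis.

*Proof.* See Appendix C. ∎

**Remark 2.** In rank one, the greedy decomposition of [1] lets transmitter $k$ vary on a union of at most $n-k+1$ intervals. By Proposition 1, our precoder is a continuous monotone path on which at most one transmitter is off its levels at a time. Every transmitter therefore varies on at most two intervals, and one freely chosen transmitter varies on a single interval.

## 8. Conclusion

For every channel matrix, we have described the signals allowed by per-antenna intensity constraints with the fewest possible moment inequalities. Each such signal is produced by a continuous precoder with $n-r$ intermediate levels. The high-SNR capacity of both channels follows from one convex minimization in $n$ variables. At finite SNR we obtain an equivalent expression and bounds, but no closed form.

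## Appendix A. Proof of Proposition 4 and Theorems 4 and 5

*Existence of a minimizer.* By (P1), $-g_\lambda(s)$ is convex in $\lambda$. Hölder's inequality then shows that $\Gamma$ is convex. It is finite everywhere, and hence continuous.

For the EC-OIC, choose $\rho>0$ so that the cube contains the ball of radius $3\rho$ around $\alpha$. On the ball of radius $\rho$ around $\alpha-2\rho\lambda/\|\lambda\|$ we have $g_\lambda(Hx)\le-\rho\|\lambda\|$. For the BC-OIC, $g_\lambda(Hx)\le-\lambda^{\mathsf T}\alpha/2$ on the box $0\preceq x\preceq\alpha/2$. In each case the image of the set under $H$ has a positive volume that does not depend on $\lambda$. So $\Gamma(\lambda)\to\infty$ as $\|\lambda\|\to\infty$ in $\mathcal K$, and $\lambda^*$ exists.

*Maximum entropy.* Write $g=g_{\lambda^*}$, and let $S^*$ have density $e^{-\gamma-g}$ on $\mathcal R$. For $\mu\in\mathcal K$ and $t>0$, superadditivity gives
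$$0\le\Gamma(\lambda^*+t\mu)-\Gamma(\lambda^*)\le\log\mathbb E\big[e^{-tg_\mu(S^*)}\big].$$
Dividing by $t$ and letting $t\downarrow0$ yields $\mathbb E[g_\mu(S^*)]\le0$. By Lemma 1, $S^*$ is decomposable.

The function $t\mapsto\Gamma(t\lambda^*)=\log\int_{\mathcal R} e^{-tg}$, $t>0$, is minimal at $t=1$. Therefore $\mathbb E[g(S^*)]=0$ and $\mathsf h(S^*)=\gamma$. For any decomposable $S$ with a density, nonnegativity of relative entropy gives $\mathsf h(S)\le\gamma+\mathbb E[g(S)]\le\gamma$.

*Formula (10).* This follows the tiling argument of [4]. Let $\lambda$ be generic. For a basis $B$, consider the face of the cube on which the coordinates in $B$ are free, those in $A_B$ equal one, and the rest vanish. By (P2), it consists of optimal points.

The unique optimal point of a fiber is a vertex of that fiber, so its fractional coordinates have independent columns. For almost every $s$ there are $r$ such coordinates. They form a basis $B$, and (P2) forces $u=u_B$. Hence the images of these faces partition $\mathcal R$ up to a null set. Changing variables on each face gives (10).

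*Theorem 4.* Apply the entropy power inequality $e^{2\mathsf h(S^*+Z)/r}\ge e^{2\mathsf h(S^*)/r}+2\pi e\sigma^2$.

*Theorem 5.* We use an auxiliary output density with Gaussian tails, in the manner of [14] and [3]. Let $\pi$ be the nearest-point projection onto $\mathcal R$, and put
$$G(y)=g(\pi y)+\Big(\frac{\|y-\pi y\|^2}{2\sigma^2}-\frac r2\Big)\mathbb 1\{y\notin\mathcal R\}.$$
For decomposable $S$ and $Y=S+Z$, we have $\mathsf h(Y)\le\mathbb E[G(Y)]+\log\int e^{-G}$. Since $\|\pi Y-S\|\le\|Z\|$ and $\mathbb E[g(S)]\le0$, the first term of $G(Y)$ has mean at most $L\sigma\sqrt r$.

For the second term, condition on $S$ and on the direction of $Z$. Let $\rho$ be the distance at which this ray leaves $\mathcal R$, and let $R=\|Z\|$. Then $Y\notin\mathcal R$ exactly when $R>\rho$, and in that case $\|Y-\pi Y\|\le R-\rho$. The density of $R$ is log-concave, and hence so is its survival function. This gives $\mathbb P\{R>\rho+t\}\le\mathbb P\{R>\rho\}\,\mathbb P\{R>t\}$ for $t\ge0$. Consequently
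$$\mathbb E[(R-\rho)^2\mid R>\rho]\le\mathbb E[R^2]=r\sigma^2,$$
and the second term has nonpositive mean.

Steiner's formula for the zonotope $\mathcal R$ [15] states that its $t$-neighborhood has volume $\sum_{j=0}^rV_j\kappa_{r-j}t^{r-j}$, where $\kappa_i$ is the volume of the unit ball of $\mathbb R^i$. Integrating $e^{-t^2/(2\sigma^2)}$ against the derivative of this polynomial gives
$$\int e^{-G}\le e^\gamma+e^{b+r/2}\sum_{j<r}V_j(2\pi\sigma^2)^{(r-j)/2}.$$
Subtracting $\mathsf h(Z)$ from the bound on $\mathsf h(Y)$ proves the theorem. ∎

## Appendix B. Proof of Propositions 2 and 3

*Every rigid price is essential.* For $u$ orthogonal to no column, let $v(u)$ be the indicator vector of $\{k:h_k^{\mathsf T}u>0\}$. It is the unique maximizer of $u^{\mathsf T}Hx$ on the cube. So it is alone in its fiber, and is optimal for every price.

Let $\mathcal T_0$ be the convex hull of these vectors. Since $v(-u)=\mathbf 1-v(u)$, it is symmetric about $\frac12\mathbf 1$. Since no two columns are parallel, crossing $h_k^\perp$ at a general point changes only coordinate $k$. Hence $\mathcal T_0$ has dimension $n$, and $\frac12\mathbf 1$ is an interior point. Positivity of $H$ gives $0,\mathbf 1\in\mathcal T_0$. Thus $a\mathbf 1\in\operatorname{int}\mathcal T_0\subseteq\operatorname{int}\mathcal T(\lambda)$ for every $\lambda$.

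*Upper bound on the number.* Put $m=n-r-1$. The support of a circuit extends to an $(r+1)$-set of rank $r$, which supports no other circuit up to scaling. There are thus at most $\binom n{r+1}$ circuit directions. The number of rigid prices is at most $2\binom n{r+1}^m/m!=n^{rn}e^{O(n)}$.

*Lower bound on the number.* We use a special case of the description of generic circuit configurations by Crapo and Athanasiadis (see [16]), and include its proof. If all maximal minors of $H$ are nonzero, each $(r+1)$-set $E$ supports a circuit $z_E$ whose entries are signed minors. Suppose that $E_1,\dots,E_{m+1}$ are such sets and that any $j\ge1$ of them cover at least $r+j$ indices. Then their circuits are independent for almost every $H$.

Indeed, dependence is a polynomial condition on $H$, so one example suffices. Take a generic $(m+1)\times n$ matrix with row supports $E_i$. By Hall's theorem, all its maximal minors are nonzero. A matrix $H$ whose kernel is its row space also has nonzero maximal minors. The independent rows are then multiples of the circuits $z_{E_i}$ of $H$.

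Now, for $k=r+1,\dots,n-1$, form a set from the index $k+1$ and an $r$-subset of $[k]$ that lies in no earlier set. With $i=k-r$, the number of choices is at least
$$\binom kr-(i-1)(r+1)\ge\frac25\binom kr .$$
Here we used $\binom kr\ge(r+1)(i+1)(i+2)/6$ for $r\ge2$, and $10(i-1)\le(i+1)(i+2)$ for integer $i$.

Any $j\ge2$ of these $m$ sets cover at least $r+j+1$ indices: the earliest two cover at least $r+3$, and each later one adds an index. So the covering condition still holds after any other $(r+1)$-set is adjoined. The $m$ circuits therefore determine a rigid price, up to sign, that is orthogonal to no other circuit direction. Different choices thus give different prices. Their number is at least
$$\prod_{k=r+1}^{n-1}\frac25\binom kr=n^{rn}e^{O(n)}.$$
Together with Theorem 3, this proves Proposition 2. ∎

*Proposition 3.* Suppose $\bar X$ is feasible and $H\bar X$ is greatest in the convex order. For $u$ orthogonal to no column, put $b_k=h_k^{\mathsf T}u$. Then $\bar X$ maximizes
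$$\operatorname{Var}(u^{\mathsf T}HX)=\sum_{i,j}b_ib_j\operatorname{Cov}(X_i,X_j)$$
over feasible inputs. Every feasible input satisfies
$$(\alpha_i+\alpha_j-1)_+\le\mathbb E[X_iX_j]\le\min\{\alpha_i,\alpha_j\}.$$
Let $U$ be uniform on $[0,1]$. Set $X_k=\mathbb 1\{U\le\alpha_k\}$ if $b_k>0$, and $X_k=\mathbb 1\{1-U\le\alpha_k\}$ if $b_k<0$. This input maximizes all terms of the sum at once and makes each of them positive.

Hence $b_ib_j\operatorname{Cov}(\bar X_i,\bar X_j)>0$ for all $i,j$ and all such $u$. Since $r\ge2$, two columns are nonparallel, and for them $b_ib_j$ takes both signs as $u$ varies. This is a contradiction. ∎

## Appendix C. Proof of Proposition 5

We use polynomial-time linear programming and rational reconstruction by continued fractions [11]. Below, $\ell$ denotes a sufficiently large polynomial in the input length.

*Representation of faces.* The set of attainable means is the image, under averaging, of the product $\mathcal Q$ of the fibers over the atoms of $S$. So decomposability is a linear feasibility problem, and its solution provides $\beta$.

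We store each face $\mathcal G_k$ through its preimage, which is a face of the current product $\mathcal Q$. It is described by the list of variables fixed at a lower or an upper bound. A split passes this list on to both segments. A linear map takes the relative interior of a polytope onto that of its image. Hence the new list in Step 3 consists of the bounds that are tight on the entire preimage of $a(\theta_k)$, and one linear program per bound finds it.

*Solving (14).* Two linear programs evaluate $\psi(\theta)$. Their coefficient matrices have polynomial size and do not involve the levels, which enter only the right-hand sides. By Cramer's rule, $\psi$ agrees at each point with one of finitely many affine functions of $(\theta_1,\dots,\theta_{k-1},\theta)$ of polynomial bit size.

Let $D$ be a common denominator of the earlier levels. If $\psi(0)=\beta_k$, take $\theta_k=0$. Otherwise bisect, keeping $\psi(t_0)<\beta_k\le\psi(t_1)$. The first root in $(t_0,t_1]$ is determined by a nonconstant affine piece, so it has the form $i/(jD)$ with integers $i$ and $1\le j\le2^\ell$. After $O(\ell+\log D)$ bisections, it is the only fraction in the interval with denominator at most $2^\ell D$, and rational reconstruction finds it. Each step adds at most $\ell$ bits to $D$, so all steps take polynomial time.

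*Finding the prices.* Discard the segments of length zero, and let $\tilde H$ be the split matrix. By Step 4, the preimage of $a^*$ consists of one vertex $y_i$ in each fiber. By strict complementarity, $y_i$ is the unique $\tilde p$-optimal point exactly when, for some $u_i$, the vector $\tilde p-\tilde H^{\mathsf T}u_i$ is positive on the empty segments of $y_i$, negative on the full ones, and zero on the others.

Step 4 shows that these conditions have a common solution $\tilde p$, and linear programming finds one. Circuits can be scaled to have polynomial bit size. So adding $(\varepsilon,\varepsilon^2,\dots)$, with a small $\varepsilon$ of polynomial bit size, makes $\tilde p$ generic without changing any nonzero sign $\tilde p^{\mathsf T}z$. By (P4), an optimal point for the perturbed price is optimal for the original one. The optimal points over the atoms are therefore still the $y_i$. ∎
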